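\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Band Policies in Risk-Sensitive Dividend Problems]
{A Short Proof of the Optimality of Band Policies in Risk-Sensitive Dividend Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"auerle and Ja\'skiewicz showed that, in discrete time, the expected exponential utility of
the discounted dividends paid until ruin is maximised by a time-dependent band-policy. They
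also found an optimal policy with bounded retained surplus for the power utility. We prove
both results by one short and elementary argument. A dividend payment does not change the sum
of past dividends and present surplus. When this sum is held fixed, the optimality equation
is a running maximum, and the bands consist of its record points. A single estimate then
bounds the records and verifies optimality. The argument works for every continuous,
non-decreasing and concave utility, and the bound on the bands does not depend on the utility.
\end{abstract}
\maketitle

\noindent{\small\textsc{Key words.} Dividend payout, Band-policy, Concave utility,
Markov decision process, Records.}

\noindent{\small\textsc{AMS subject classifications.} 90C40, 91B30.}

\section{Introduction}

De Finetti \cite{deFinetti} proposed to judge the payout strategy of an insurance company by
the expected discounted dividends that it yields before ruin. If the surplus moves on the
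integers in discrete time, this criterion leads to band-policies. The result goes back to
Miyasawa \cite{mi} and Morrill \cite{mo}, and textbook accounts are given in
\cite[Section 9.2]{br} and \cite[Section 1.2]{s}. Gerber and Shiu \cite{gs} asked what happens
when the expected value is replaced by an expected utility. For a Brownian surplus and the
exponential utility, a conditional answer was obtained in \cite{ghsz}.

In discrete time the question was answered by B\"auerle and Ja\'skiewicz \cite{bj}. Their main
result concerns the exponential utility. It says that the value function solves an optimality
equation, and that the largest minimiser in this equation defines an optimal Markov
band-policy whose top levels are bounded uniformly in time (Theorems 3.1, 3.8, 3.11 and 3.13
there; we use the numbering of the arXiv version). Their proof truncates the rewards in order
to apply a theorem of Di Masi and Stettner \cite{ds}. It then bounds the value function by
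induction and controls the top level through a limit as the risk coefficient tends to zero.
Three lemmas on the value function and the minimiser, followed by a case analysis, give the
bands, and optimality is deduced from the certainty of ruin. The power utility is handled
by a second development, which starts from finite horizons. The later paper \cite{bj17} proves
a band theorem for a different, recursive criterion. It uses a contraction argument and a
similar series of lemmas on the maximiser.

We replace both developments in \cite{bj} by one argument with two ingredients. The first is
the \emph{liquidation value}: the discounted amount that the shareholders would have received
in total if the whole surplus were paid out now. Once this value is fixed, the current surplus
enters the optimality equation only as an upper limit for the amount $u$ that may be retained.
Thus one and the same function of $u$ is maximised over growing intervals, and the smallest
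maximiser is the last record of that function. This is already the band structure. The second
ingredient is inequality \eqref{eq:key}, which expresses that nobody can pay out more than has
come in. It bounds the records, and it also bounds the remainder in the verification step by
a deterministic null sequence. No truncation, finite horizon, fixed point theorem or limit in
the risk coefficient is needed, and optimality is proved without reference to ruin. The proofs
use no result from the literature beyond Jensen's inequality and the convergence theorems for
integrals.

Several of the tools are borrowed. The extension of the state by the accumulated reward and
the discount factor is that of B\"auerle and Rieder \cite{br14}. Splitting a policy after its
first step, and verifying optimality by a vanishing remainder, are classical devices of dynamic
programming; the latter is used for the power utility in \cite[Theorem 4.10]{bj}. The bound on
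the top level by Jensen's inequality, with the same constant as ours, occurs in
\cite[Lemma 4.7]{bj} and in \cite{bj17}, where the retained surplus also serves as the decision
variable. States of equal liquidation value are compared, for the power utility, in
\cite[Lemmas 4.5, 4.6 and 4.8]{bj}. Our contribution is to organise the proof around this
quantity and its records. As a by-product we obtain a band theorem for general concave
utilities, which we have not found in the literature.

Section 2 fixes the model. Section 3 contains the whole argument. In Sections 4 and 5 we
substitute the exponential and the power utility and obtain the theorems of \cite{bj} under
their original assumptions. Some complements are collected in Section 6.

\section{The Model}

We work in the setting of \cite{bj}. The incomes $Z_1,Z_2,\ldots$ are independent copies of an
integer-valued random variable $Z$ with $q_k:=\PP(Z=k)$, and
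\begin{itemize}
\item[(A1)] $\E Z^+<\infty$,
\item[(A2)] $\PP(Z<0)>0$.
\end{itemize}
Given the surplus $x_n\in\Z$ at time $n\in\N_0$, the insurer pays a dividend
$a_n\in\{0,\ldots,x_n^+\}$, and
\[
x_{n+1}=x_n-a_n+Z_{n+1}\quad\text{if }x_n\ge0,\qquad x_{n+1}=x_n\quad\text{if }x_n<0 .
\]
Hence payments stop at the time of ruin $\tau:=\inf\{n:x_n<0\}$. A \emph{policy} $\pi$ assigns
an admissible dividend $a_n$ to every history $(x_0,a_0,\ldots,x_n)$. It is \emph{Markov} if
$a_n$ depends only on $n$ and $x_n$. We write $\E_x^\pi$ for the expectation under $\pi$ when
$x_0=x$.

Let $\beta\in(0,1)$, and let $U:[0,\infty)\to\R$ be continuous, non-decreasing and concave.
The task is to maximise $\E_x^\pi U(S)$, where
\[
S:=\sum_{k=0}^\infty\beta^ka_k .
\]
We embed it in the family of problems
\[
V(x,y,t):=\sup_\pi\E_x^\pi U(y+tS),\qquad x\in\Z,\ y\ge0,\ t>0 .
\]
Here $y$ stands for the discounted dividends paid so far and $t$ for the current discount
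factor. The original problem is the case $(y,t)=(0,1)$, and $V(x,y,t)=U(y)$ for $x<0$.
Two constants will be used throughout:
\[
m:=\frac{\beta\,\E Z^+}{1-\beta},\qquad
b:=\frac{m}{1-\beta}=\frac{\beta\,\E Z^+}{(1-\beta)^2}.
\]
Note that $\beta b+m=b$.

\begin{definition}
For a finite set $R\subset\N_0$ containing $0$, put
\[
g_R(x):=x-\max\{u\in R:u\le x\}\quad\text{for }x\ge0,\qquad g_R(x):=0\quad\text{for }x<0 .
\]
We call $g_R$ a \emph{band-function}. A Markov policy which uses a band-function at each time
is a \emph{band-policy}.
\end{definition}

\begin{remark}
This agrees with \cite[Definition 3.12]{bj}. Indeed, split $R$ into maximal blocks of
consecutive integers $[0,c_0],[d_1,c_1],\ldots,[d_n,c_n]$, so that $d_k-c_{k-1}\ge2$. Then
$g_R$ vanishes on the blocks, equals $x-c_k$ for $c_k<x<d_{k+1}$, and equals $x-c_n$ for
$x>c_n$.
\end{remark}

\section{A General Concave Utility Function}

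\subsection{The optimality equation and its records}

We begin with the only estimate that is needed.

\begin{lemma}\label{lem:bound}
Let $x\ge0$, and let $\pi$ be a policy which at time $0$ pays $a$ and retains $u=x-a$. Then
$S$ is integrable, and for all $y\ge0$ and $t>0$
\[
U(y+ta)\le\E_x^\pi U(y+tS)\le U\big(y+ta+t(\beta u+m)\big).
\]
\end{lemma}

\begin{proof}
No dividend exceeds the available surplus, and nothing is paid after ruin. Therefore
\[
a_1+\dots+a_n\le u+Z_1^++\dots+Z_n^+,\qquad n\ge1 .
\]
Multiply by $(1-\beta)\beta^n$ and sum over $n\ge1$. As
$\sum_{n\ge k}(1-\beta)\beta^n=\beta^k$, we get
\begin{equation}\label{eq:path}
a\le S\le a+\beta u+\sum_{k=1}^\infty\beta^kZ_k^+ .
\end{equation}
The last sum has mean $m$. The claim follows from the monotonicity of $U$ and Jensen's
inequality.
\end{proof}

In particular, $V$ is finite. For $u\in\N_0$ define
\[
G(u,y,t):=\sum_{k\in\Z}q_k\,V(u+k,y,\beta t).
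\]

\begin{theorem}\label{th:oe}
For all $x,u\in\N_0$, $y\ge0$ and $t>0$,
\begin{gather}
V(x,y,t)=\max_{a\in\{0,\ldots,x\}}G(x-a,y+ta,t),\label{eq:oe}\\
U(y)\le G(u,y,t)\le U\big(y+t(\beta u+m)\big).\label{eq:key}
\end{gather}
\end{theorem}

\begin{proof}
A policy started from $x$ consists of a first dividend $a$ and, for every $k\in\Z$, a policy
$\pi^k$ which is followed from time $1$ on if $Z_1=k$. Its payoff is
\[
\E_x^\pi U(y+tS)=\sum_{k\in\Z}q_k\,\E_{x-a+k}^{\pi^k}U(y+ta+\beta tS).
\]
The $k$th expectation is at most $V(x-a+k,y+ta,\beta t)$. Since the $\pi^k$ may be chosen
independently of one another, all these bounds can be attained simultaneously up to any
$\varepsilon>0$. Hence $G(x-a,y+ta,t)$ is the supremum of the payoffs of the policies with
first dividend $a$. Maximising over $a$ gives \eqref{eq:oe}. Taking $x=u$ and $a=0$ in
Lemma \ref{lem:bound} gives \eqref{eq:key}.
\end{proof}

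Let $f^*(x,y,t)$ be the largest maximiser in \eqref{eq:oe}, and let $f^*(x,y,t):=0$ for $x<0$.
The liquidation value of the state $(x,y,t)$ with $x\ge0$ is $w=y+tx$. For $w\ge0$ and $t>0$ set
\[
\varphi_{w,t}(u):=G(u,w-tu,t),\qquad u\in\N_0,\ u\le w/t .
\]
We say that $u$ is a \emph{record} of a function $\varphi$ if $\varphi(u)>\varphi(v)$ for all
integers $0\le v<u$. In particular, $0$ is always a record. Let $R(w,t)$ be the set of records
of $\varphi_{w,t}$.

\begin{theorem}\label{th:band}
Every set $R(w,t)$ is contained in $[0,b]$, and
\[
f^*(x,y,t)=g_{R(y+tx,\,t)}(x),\qquad x\ge0 .
\]
In particular, the retained surplus $x-f^*(x,y,t)$ never exceeds $b$.
\end{theorem}

\begin{proof}
If $u>0$ is a record of $\varphi_{w,t}$, then by \eqref{eq:key}
\[
U(w)\le\varphi_{w,t}(0)<\varphi_{w,t}(u)\le U\big(w+t(m-(1-\beta)u)\big).
\]
Since $U$ is non-decreasing, $(1-\beta)u<m$, that is, $u<b$.

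With $w=y+tx$ and $u=x-a$, equation \eqref{eq:oe} reads
\[
V(x,y,t)=\max\{\varphi_{w,t}(0),\ldots,\varphi_{w,t}(x)\}.
\]
The first point at which this maximum is attained is $x-f^*(x,y,t)$. This point is a record,
and no later point up to $x$ is one. So it is the largest element of $R(w,t)$ not exceeding $x$.
\end{proof}

\subsection{The optimal policy}

Fix $y\ge0$ and $t>0$. Let $\pi^*$ be the policy which pays
\[
a_n=f^*(x_n,y_n,t_n),\qquad\text{where}\quad t_n:=t\beta^n,\quad
y_n:=y+t\sum_{k=0}^{n-1}\beta^ka_k .
\]

\begin{theorem}\label{th:opt}
The policy $\pi^*$ is optimal: $V(x,y,t)=\E_x^{\pi^*}U(y+tS)$ for every $x\in\Z$.
\end{theorem}

\begin{proof}
We may assume that $x\ge0$. Put $M_n:=V(x_n,y_n,t_n)\ge U(0)$. If $x_n<0$, then
$M_{n+1}=M_n=U(y_n)$. If $x_n\ge0$, then by the choice of $a_n$
\[
M_n=G(x_n-a_n,y_{n+1},t_n),
\]
which is the conditional expectation of $M_{n+1}$ given the history up to time $n$. Hence
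$\E_x^{\pi^*}M_n=V(x,y,t)$ for all $n$.

For $x_n\ge0$ we have $x_n-a_n\le b$ by Theorem \ref{th:band}. So \eqref{eq:key} and
$\beta b+m=b$ give $M_n\le U(y_{n+1}+t_nb)$, and this is also true for $x_n<0$. As
$y_{n+1}\le y+tS$, we obtain
\[
V(x,y,t)\le\E_x^{\pi^*}U(y+tS+t\beta^nb).
\]
The integrand is integrable by Lemma \ref{lem:bound} and decreases to $U(y+tS)$ as
$n\to\infty$. Thus $V(x,y,t)\le\E_x^{\pi^*}U(y+tS)$. The reverse inequality holds by the
definition of $V$.
\end{proof}

The next fact is not used above. We include it, with the argument of
\cite[Corollary 3.10]{bj}, because it is among the conclusions of that paper.

\begin{corollary}\label{cor:ruin}
Under $\pi^*$ the time of ruin is almost surely finite.
\end{corollary}

\begin{proof}
Let $N:=\lfloor b\rfloor+1$. The retained surplus is at most $N-1$, so the company cannot
survive $N$ consecutive negative incomes. Hence $\tau>jN$ has probability at most
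$(1-\PP(Z<0)^N)^j$, which tends to $0$ by (A2).
\end{proof}

\section{The Exponential Utility Function}

Let $U(s)=\frac1\gamma e^{\gamma s}$ with $\gamma<0$, and put
\[
J(x,\theta):=\inf_\pi\E_x^\pi e^{\theta S},\qquad x\in\Z,\ \theta<0 ,
\]
so that $J(x,\theta)=1$ for $x<0$. The following is the main result of \cite{bj}; it comprises
Theorems 3.1, 3.8, 3.11, 3.13 and Corollary 3.10 there.

\begin{theorem}\label{th:exp}
\begin{itemize}
\item[(a)] For $x\ge0$ and $\theta<0$,
\begin{equation}\label{eq:oeexp}
J(x,\theta)=\min_{a\in\{0,\ldots,x\}}e^{\theta a}\sum_{k\in\Z}q_k\,J(x-a+k,\beta\theta).
\end{equation}
\item[(b)] Let $f_\theta(x)$ be the largest minimiser in \eqref{eq:oeexp}, with $f_\theta(x):=0$
for $x<0$. Then $f_\theta$ is a band-function. Its top level
$\xi(\theta):=\sup\{x\in\N_0:f_\theta(x)=0\}$ satisfies
\[
\sup_{\theta<0}\xi(\theta)\le b,\qquad f_\theta(x)=x-\xi(\theta)\quad\text{for }x>\xi(\theta).
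\]
\item[(c)] The band-policy $(f_\gamma,f_{\gamma\beta},f_{\gamma\beta^2},\ldots)$ maximises
$\E_x^\pi U(S)$ over all policies, for every $x$. The maximum is $\frac1\gamma J(x,\gamma)$, and
under this policy ruin is certain.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\theta=\gamma t$ with $t>0$. Then $V(x,y,t)=\frac1\gamma e^{\gamma y}J(x,\theta)$.
Dividing \eqref{eq:oe} by the negative number $\frac1\gamma e^{\gamma y}$ gives (a), and shows
that $f^*(x,y,t)=f_\theta(x)$. Moreover,
\[
\varphi_{w,t}(u)=\tfrac1\gamma e^{\gamma w}\psi_\theta(u),\qquad\text{where}\quad
\psi_\theta(u):=e^{-\theta u}\sum_{k\in\Z}q_k\,J(u+k,\beta\theta).
\]
If $R_\theta$ is the set of records of $-\psi_\theta$ on $\N_0$, then
$R(w,t)=R_\theta\cap[0,w/t]$ for every $w\ge0$. Theorem \ref{th:band} therefore yields
$R_\theta\subset[0,b]$ and $f_\theta=g_{R_\theta}$. This is (b), with $\xi(\theta)=\max R_\theta$.
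Part (c) is Theorem \ref{th:opt} and Corollary \ref{cor:ruin} for $(y,t)=(0,1)$.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 3.8]{bj} contains a finer bound on $\xi(\theta)$, which depends on
$\theta$. We recover it by omitting Jensen's inequality. Let
$\underline h:=\prod_{k\ge1}\E e^{\theta\beta^kZ^+}$, and let $\overline h$ be the value of
$\E_0^\pi e^{\theta S}$ for the policy that always pays everything. Then
$\psi_\theta(0)=J(0,\theta)\le\overline h$, while \eqref{eq:path} with $a=0$ gives
$\psi_\theta(u)\ge e^{\theta(\beta-1)u}\underline h$. As $\psi_\theta(u)\le\psi_\theta(0)$ on
$R_\theta$, we get $\xi(\theta)\le\ln(\overline h/\underline h)/(\theta(\beta-1))$.
\end{remark}

\section{The Power Utility Function}

Now let $U(s)=s^\gamma$ with $\gamma\in(0,1)$, and put
\[
\widehat J(x,y):=\sup_\pi\E_x^\pi(y+S)^\gamma,\qquad x\in\Z,\ y\ge0 .
\]
The next theorem comprises Theorems 4.2 and 4.10, Lemma 4.7 and Corollaries 4.9 and 4.11 of
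\cite{bj}.

\begin{theorem}\label{th:pow}
\begin{itemize}
\item[(a)] For $x\ge0$ and $y\ge0$,
\begin{equation}\label{eq:oepow}
\widehat J(x,y)=\beta^\gamma\max_{a\in\{0,\ldots,x\}}\sum_{k\in\Z}q_k\,
\widehat J\Big(x-a+k,\frac{y+a}\beta\Big).
\end{equation}
\item[(b)] Let $\widehat f(x,y)$ be the largest maximiser in \eqref{eq:oepow}, with
$\widehat f(x,y):=0$ for $x<0$. Then $\widehat f(x,y)=g_{R(x+y,1)}(x)$ for $x\ge0$. In
particular $x-\widehat f(x,y)\le b$, so a dividend is paid whenever $x>b$.
\item[(c)] The policy given by $a_n=\widehat f(x_n,\widehat y_n)$, where $\widehat y_0=y$ and
$\widehat y_{n+1}=(\widehat y_n+a_n)/\beta$, attains $\widehat J(x,y)$, and under it ruin is
certain. For $y=0$ it solves the original problem.
\end{itemize}
\end{theorem}

\begin{proof}
By homogeneity $V(x,y,t)=t^\gamma\widehat J(x,y/t)$. Dividing \eqref{eq:oe} by $t^\gamma$ gives
\eqref{eq:oepow} at the point $(x,y/t)$, and shows that $f^*(x,y,t)=\widehat f(x,y/t)$. Now take
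$t=1$. Part (b) is Theorem \ref{th:band}. Part (c) is Theorem \ref{th:opt} and
Corollary \ref{cor:ruin}, because $\widehat y_n=y_n/t_n$.
\end{proof}

\begin{remark}
By (b), the rule $\widehat f$ coincides with one band-function along each line
$x+y=\text{const}$, $x\ge0$. The local properties in \cite[Lemmas 4.6 and 4.8]{bj} are
consequences of this.
\end{remark}

\section{Concluding remarks}

The proof shows where each hypothesis acts. The bands come from the form of the dynamics alone.
Concavity and (A1) enter through Lemma \ref{lem:bound}, and (A2) is needed only for the certainty
of ruin. The exponential utility is special in that its records do not depend on the liquidation
value, which is why its optimal policy is Markov.

Two supplementary statements of \cite{bj} also follow quickly, since $\E_x^{\pi^*}U(y_n)$
increases to $V(x,y,t)$ by Theorem \ref{th:opt}. First, let $W(x,y,t)\ge U(y)$, with equality for
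$x<0$, and suppose that $W$ solves \eqref{eq:oe} with $G$ formed from $W$. Iterating the equation
gives
\[
W(x,y,t)\ge\E_x^{\pi^*}W(x_n,y_n,t_n)\ge\E_x^{\pi^*}U(y_n),
\]
so $V$ is the least such solution (compare \cite[Remark 3.2]{bj}). Second, the splitting argument
of Theorem \ref{th:oe} applies unchanged to the $n$-stage values $\sup_\pi\E_x^\pi U(y_n)$, which
are therefore the iterates of \eqref{eq:oe} started from $U(y)$. They lie between
$\E_x^{\pi^*}U(y_n)$ and $V(x,y,t)$, so value iteration converges (compare
\cite[Theorem 4.1]{bj}). We have not revisited the policy improvement algorithm of
\cite[Section 5]{bj}, which is a numerical complement to the results proved here.

\begin{thebibliography}{99}

\bibitem{bj} N. B\"auerle, A. Ja\'skiewicz (2015). Risk-sensitive dividend problems,
{\it Europ. J. Oper. Res.} {\bf 242}, 161--171. arXiv:1306.4442.

\bibitem{bj17} N. B\"auerle, A. Ja\'skiewicz (2017). Optimal dividend payout model with risk
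sensitive preferences, {\it Insurance Math. Econom.} {\bf 73}, 82--93. arXiv:1605.09614.

\bibitem{br} N. B\"auerle, U. Rieder, Markov Decision Processes with Applications to Finance,
Springer, Berlin, 2011.

\bibitem{br14} N. B\"auerle, U. Rieder (2014). More risk-sensitive Markov decision processes,
{\it Math. Oper. Res.} {\bf 39}, 105--120.

\bibitem{deFinetti} B. de Finetti (1957). Su un'impostazione alternativa della teoria collettiva
del rischio, {\it Transactions of the XVth International Congress of Actuaries} {\bf 2}, 433--443.

\bibitem{ds} G.B. Di Masi, {\L}. Stettner (1999). Risk-sensitive control of discrete-time Markov
processes with infinite horizon, {\it SIAM J. Control Optim.} {\bf 38}, 61--78.

\bibitem{gs} H.U. Gerber, E.S.W. Shiu (2004). Optimal dividends: analysis with Brownian motion,
{\it N. Am. Actuar. J.} {\bf 8}, 1--20.

\bibitem{ghsz} P. Grandits, F. Hubalek, W. Schachermayer, M. \v{Z}igo (2007). Optimal expected
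exponential utility of dividend payments in a Brownian risk model, {\it Scand. Actuar. J.},
no.~2, 73--107.

\bibitem{mi} K. Miyasawa (1962). An economic survival game, {\it J. Oper. Res. Soc. Japan}
{\bf 4}, 95--113.

\bibitem{mo} J.E. Morrill (1966). One-person games of economic survival,
{\it Naval Res. Logist. Quart.} {\bf 13}, 49--69.

\bibitem{s} H. Schmidli, Stochastic Control in Insurance, Springer, London, 2008.

\end{thebibliography}

\end{document}
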